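\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{tab}[equation]{Table}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\eps{\epsilon}
\def\wb{{\overline w}}

\begin{document}
\title{Simultaneous orderings of sparse sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simultaneous ordering of $S\subset\Z$ is a sequence which is a $p$-ordering of $S$ for every prime $p$. Bhargava asked which sets have one; the squares and the geometric progressions do. We prove that the set of values of a polynomial of degree at least $3$ never does. This follows from a general obstruction: a set of positive integers whose elements near $x$ are at least $x^\beta$ apart, with $\beta>\frac12$, has no simultaneous ordering if its counting function exceeds a suitable power of $\log x$. The exponent $\frac12$ is best possible. The proof rests on new upper bounds for the $p$-exponents of differences of nearby terms of a $p$-ordering.
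\end{abstract}
\maketitle

\section{Main results}\label{intro}
A \emph{simultaneous ordering} of an infinite set $S\subset\Z$ is a sequence $a_0,a_1,\ldots$ of distinct elements of $S$ such that
\begin{equation}\label{def}
\prod_{i<n}(a_n-a_i)\quad\text{divides}\quad\prod_{i<n}(x-a_i)\qquad\text{for all $n$ and all $x\in S$.}
\end{equation}
The sequence need not exhaust $S$. Condition (\ref{def}) says that it is a $p$-ordering, in the sense of \cite{B1}, for all primes $p$ at once. The first product is then, up to sign, the generalized factorial $n!_S$, and the quotients of the two products form a basis for the polynomials which are integer-valued on $S$.

In \cite{B2}, Bhargava observed that $\N=\{0,1,\ldots\}$, the squares, and the powers of an integer $q\ge2$ have simultaneous orderings, and he asked which subsets of $\Z$ do. Adam, Chabert, and Fares (\cite{ACF}) added the orbits of polynomial maps to the list, and they decided the question for the values of quadratic polynomials. The $p$-orderings of the $d$th powers are studied in \cite{FJ}, and the analogous question for rings of algebraic integers in \cite{W}, \cite{VP}, \cite{BFS}, and \cite{FS}.

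Here we answer Bhargava's question for the values of all polynomials of degree at least 3, a case which to our knowledge has been open, and for a large class of sets with no algebraic structure. The theorems are deduced in Section \ref{pfsec} from three estimates for $p$-exponents, which are established in Section \ref{nusec}. Section \ref{sievesec} compares the method with the larger sieve and describes what remains of the general question.

The most concrete of our results is the following.
\begin{thm}\label{poly}
Let $f\in\Q[x]$ have degree at least $3$ and satisfy $f(\Z)\subset\Z$.
\begin{enumerate}
\item Neither $f(\N)$ nor $f(\Z)$ has a simultaneous ordering.
\item There is an absolute constant $C_0$ such that, if $T\subset\N$ has at least $(\log x)^{C_0}$ elements in $[0,x]$ for all large $x$, then $f(T)$ has no simultaneous ordering.
\end{enumerate}
\end{thm}
\noindent Part (2) applies, for instance, to the values of $f$ at the primes. Some hypothesis on $T$ is needed, since the cubes of the powers of 2 form a geometric progression.

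For a particular $f$, the failure may be visible at once. The sequence $0,1,8,27,\ldots$ violates (\ref{def}) because $8\cdot7$ does not divide $27\cdot26$. But no bounded number of terms suffices for all $f$. If $f(x)=x+x(x-1)\cdots(x-m)$, then $a_n=f(n)$ satisfies (\ref{def}) for all $n\le m$.

The obstruction turns out to lie in the spacing of the set, as the next theorem shows.
\begin{thm}\label{sparse}
For each $\beta$ with $\frac12<\beta\le1$, there is a constant $C=C(\beta)$ with the following property. Suppose that $S$ is a set of positive integers such that
\begin{enumerate}
\item the number of elements of $S$ in $[x,x+x^\beta]$ is bounded for $x\ge1$, and
\item $S$ has at least $(\log x)^C$ elements in $[1,x]$ for all large $x$.
\end{enumerate}
Then $S$ has no simultaneous ordering.
\end{thm}

Table \ref{tbl} lists four familiar simultaneous orderings, with the orders of magnitude of their gaps and counting functions. The second and third show that $\beta=\frac12$ cannot be allowed, and the fourth that hypothesis (2) cannot be dropped.

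\medskip
\begin{minipage}{0.95\textwidth}
\begin{tab}\label{tbl}{Some simultaneous orderings}
\begin{center}
\begin{tabular}{c|ccc}
$a_n$&$n!_S$ for $n\ge1$&gaps near $x$&elements up to $x$\\
\hline
$n$&$n!$&$1$&$x$\\
$n^2$&$(2n)!/2$&$x^{1/2}$&$x^{1/2}$\\
$n(n+1)/2$&$(2n)!/2^n$&$x^{1/2}$&$x^{1/2}$\\
$2^n$&$\prod_{i<n}(2^n-2^i)$&$x$&$\log x$
\end{tabular}
\end{center}
\end{tab}
\end{minipage}
\medskip

These four sequences are convex, meaning that their gaps are nondecreasing. Among convex sequences, a wide range of growth rates is excluded.
\begin{cor}\label{convex}
For each $\eps>0$ there is $c>0$ with the following property. If $s_0<s_1<\cdots$ is a convex sequence of positive integers and $n^{2+\eps}\le s_n\le\exp(n^c)$ for all large $n$, then $\{s_n\}$ has no simultaneous ordering.
\end{cor}

All of these results come from one inequality, which makes no assumption about spacing. It says that, in geometric mean, the gaps in a simultaneous ordering of moderate growth cannot stay much larger than the square roots of the terms. Fix $r\ge1$, and let $A_n=\max_{i\le n}|a_i|$. Let $\gamma_n$ be the $r$th smallest of the $n$ numbers $|a_n-a_i|$ with $i<n$, and set $\gamma_n=1$ if $n<r$.
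\begin{thm}\label{mean}
For each $\eps>0$ there is $c=c(\eps)>0$ with the following property. Let $(a_n)$ be a simultaneous ordering such that $\liminf|a_n|/A_n>0$ and $\log_2(2A_n)\le n^c$ for all large $n$. Then, for each $r$, there are infinitely many $n$ for which
$$\gamma_1\cdots\gamma_n\le(A_1\cdots A_n)^{\frac12+\eps}.$$
\end{thm}
\noindent For sets of positive integers, the condition on $|a_n|/A_n$ holds automatically, by Lemma \ref{consec}.

\section{Proofs of main theorems}\label{pfsec}
Throughout this section and the next, $(a_n)$ is a simultaneous ordering of $S$. We write $\nu_p(-)$ for the exponent of $p$ in an integer, and $\lg$ for $\log_2$. For $n\ge1$, let $L(n)=\lg(2A_n)$. This function is nondecreasing and unbounded, and
\begin{equation}\label{Lbd}
\nu_p(a_i-a_j)\le\lg|a_i-a_j|\le L(n)\qquad\text{if }i<j\le n.
\end{equation}
For a finite set $I$ of indices, let
$$E_p(I)=\sum_{\substack{i,j\in I\\ i<j}}\nu_p(a_i-a_j),\qquad\text{and let}\qquad w_p(n)=\sum_{i<n}\nu_p(a_n-a_i).$$
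By (\ref{def}), $w_p$ is nondecreasing, and by (\ref{Lbd}),
\begin{equation}\label{mass}
\sum_pw_p(n)\lg p\le nL(n).
\end{equation}

We will use four propositions. The first is due to Bhargava, and we recall its proof.
\begin{prop}[\cite{B2}]\label{vdm}
If $b_0,\ldots,b_{m-1}\in S$, then $\prod_{i<j<m}(a_j-a_i)$ divides $\prod_{i<j<m}(b_j-b_i)$. In particular, $E_p(I)\ge\sum_{j<|I|}w_p(j)$, with equality if $I=\{0,\ldots,|I|-1\}$.
\end{prop}
\begin{proof}
The second product is the determinant of the $m\times m$ matrix whose $(j,k)$ entry is $\prod_{i<k}(b_j-a_i)$. Column $k$ is divisible by $\prod_{i<k}(a_k-a_i)$.
\end{proof}

The other three are proved in Section \ref{nusec}. To state them, fix $n$. Let $\wb_p(j)$ equal $0$ for $j<0$, $w_p(j)$ for $0\le j\le n$, and $w_p(n)$ for $j>n$. For integers $j$ and $J$ with $J\ge1$, put
$$R_p(j,J)=\wb_p(j+J)-\wb_p(j)$$
and
$$G_p(J)=\frac1J\sum_{j\in\Z}\min\bigl(R_p(j-J,J),\,R_p(j,J)\bigr).$$
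Thus $j$ contributes to $G_p(J)$ only if $w_p$ rises within distance $J$ on both sides of $j$. By telescoping,
\begin{equation}\label{tel}
\sum_{j\in\Z}R_p(j,J)=Jw_p(n),\qquad\text{and hence}\qquad0\le G_p(J)\le w_p(n).
\end{equation}

The main estimate concerns windows of $2J$ consecutive indices. Such a window contains about $2J^2$ pairs, while the main term below has the factor $J^2$. This is the source of the exponent $\frac12$.
\begin{prop}\label{window}
Let $1\le J\le n/2$ and $W_s=\{s,\ldots,s+2J-1\}$. For every prime $p$,
$$\sum_{s=0}^{n-2J+1}E_p(W_s)\le J^2\bigl(w_p(n)+4G_p(2J)\bigr).$$
\end{prop}

If $w_p$ never rises steeply, then the error term is small at most scales.
\begin{prop}\label{entropy}
If $M\ge1$ and $R_p(j,2^k)\le M$ for all $j$, then
$$\sum_{i=0}^{k-1}G_p(2^i)\le w_p(n)\lg M.$$
\end{prop}

The last proposition controls the primes for which $w_p$ does rise steeply.
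\begin{prop}\label{steep}
Let $H$ be a positive integer with $K:=4H\le n$, and let $D=L(2n)$. Call $p$ \emph{steep} if $R_p(j,H)>2D$ for some $j$. Then
$$\sum_{p\ \mathrm{steep}}w_p(n)\lg p\le4nL(K)+2(2nD-\Theta),$$
where $\displaystyle\Theta=\frac1K\sum_{i<K}\sum_{j=K}^{2n}\lg|a_j-a_i|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mean}]
Choose an integer $q\ge8$ so large that $\eta=1/q$ satisfies
\begin{equation}\label{qch}
\tfrac12+14\eta<(\tfrac12+\eps)(1-\eta)^2,
\end{equation}
and let $c=\eta^2$. Then $c\log(2q)<\eta/2<\log(1+\eta)$, so $(2q)^c<1+\eta$.

There are infinitely many $m$ with $L(2qm)\le(1+\eta)L(m)$. Otherwise, for some large $m$ and all $t\in\N$, we would have
$$(1+\eta)^tL(m)\le L((2q)^tm)\le(2q)^{ct}m^c,$$
which is impossible. Let $m$ tend to infinity through such values. All asymptotic notation refers to this limit, with $q$, $r$, and the sequence fixed. Put
$$n=qm,\quad D=L(2n),\quad k=q\lceil\lg(2D)\rceil,\quad H=2^{2k+1},\quad K=4H.$$
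Then $D$, $k$, and $K$ tend to infinity, and $K\le8(4D)^{2q}$. Since $D\le(2n)^c$ and $L(K)\le K^c$, we have
\begin{equation}\label{sizes}
L(m)\ge(1-\eta)D,\qquad K=o(n),\qquad L(K)=o(D).
\end{equation}

We first bound the contribution of the steep primes. If $m\le j\le2n$, the hypothesis on $|a_j|/A_j$ gives $\lg|a_j|\ge L(m)-O(1)$. If also $i<K$, then (\ref{sizes}) gives $\lg|a_j-a_i|\ge(1-\eta-o(1))D$. The remaining terms in $\Theta$ are nonnegative, so
$$\Theta\ge(2-\eta)n(1-\eta-o(1))D\ge(2-3\eta-o(1))nD.$$
By Proposition \ref{steep},
\begin{equation}\label{stmass}
\sum_{p\ \mathrm{steep}}w_p(n)\lg p\le(6\eta+o(1))nD.
\end{equation}

Next we choose the length of the windows. Consider the average of $G_p(2J)$ over the $k$ values $J=2^i$ with $k\le i<2k$. If $p$ is not steep, Proposition \ref{entropy} bounds this average by $w_p(n)\lg(2D)/k\le\eta w_p(n)$. If $p$ is steep, it is at most $w_p(n)$ by (\ref{tel}). Hence, by (\ref{mass}) and (\ref{stmass}), one of these values of $J$ satisfies
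$$\sum_pG_p(2J)\lg p\le(7\eta+o(1))nD.$$
For this $J$, multiply the inequality of Proposition \ref{window} by $\lg p$ and sum over $p$. Using (\ref{mass}) again, we obtain
\begin{equation}\label{upper}
\sum_{s=0}^{n-2J+1}\sum_{\substack{i,j\in W_s\\ i<j}}\lg|a_j-a_i|\le(1+28\eta+o(1))J^2nD.
\end{equation}

Now we bound the left side of (\ref{upper}) from below. Let $2J\le j\le n-2J$. For each $u$ with $0\le u<2J$, the window $W_{j-u}$ occurs in the sum and contains $u$ indices $i<j$. At most $r-1$ of these have $|a_j-a_i|<\gamma_j$. As all terms are nonnegative, the left side is at least
$$\binom{2J-r+1}2\sum_{j=2J}^{n-2J}\lg\gamma_j.$$
We have $J\to\infty$, $J=o(n)$, and $0\le\lg\gamma_j\le D$ for $j\le n$. Therefore
$$\sum_{j=1}^n\lg\gamma_j\le(\tfrac12+14\eta+o(1))nD.$$
On the other hand,
$$\sum_{j=1}^n\lg A_j\ge(n-m)(L(m)-1)\ge\bigl((1-\eta)^2-o(1)\bigr)nD.$$
The theorem now follows from (\ref{qch}).
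\end{proof}

To apply this to a given set, we need to know in what order its elements are chosen.
\begin{lem}\label{consec}
For each $n$, the set $\{a_0,\ldots,a_n\}$ consists of consecutive elements of $S$. If $S$ is bounded below, then $a_n=\max_{i\le n}a_i$ for all large $n$.
\end{lem}
\begin{proof}
By induction, $a_n$ lies outside the smallest interval containing $a_0,\ldots,a_{n-1}$. If some $x\in S$ lay strictly between this interval and $a_n$, we would have $0<\prod_{i<n}|x-a_i|<\prod_{i<n}|a_n-a_i|$, contrary to (\ref{def}). The second statement follows, because only finitely many elements of $S$ are then less than $a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Choose $\eps$ with $0<\eps<\beta-\frac12$, let $c=c(\eps)$ be as in Theorem \ref{mean}, and take $C>1/c$. Suppose that $(a_n)$ is a simultaneous ordering of $S$. By Lemma \ref{consec}, for large $n$ we have $a_n=A_n$, and $S$ has $n+O(1)$ elements in $[1,a_n]$. Hypothesis (2) gives $L(n)=O(n^{1/C})$, so Theorem \ref{mean} applies.

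Let $r$ be a bound as in hypothesis (1). For large $n$, the number $s=a_n-\gamma_n$ lies in $S$, and $[s,a_n]$ contains $r+1$ elements of $S$. Hence $\gamma_n>s^\beta$. Since one of $s$ and $\gamma_n$ is at least $a_n/2$, it follows that $\gamma_n\ge A_n^\beta/2$ for all large $n$. As $A_n\to\infty$, this contradicts Theorem \ref{mean}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
Choose $\beta$ with $\frac12<\beta<1-\frac1{2+\eps}$, and let $c<1/C(\beta)$. For large $n$, convexity gives $s_{n+1}-s_n\ge(s_n-s_0)/n>s_n^\beta$, so hypothesis (1) of Theorem \ref{sparse} holds. Hypothesis (2) follows from $s_n\le\exp(n^c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $d=\deg f$. Condition (\ref{def}) is preserved by the maps $x\mapsto\pm x+b$, so we may assume that the leading coefficient of $f$ is positive.

The {\bf first case} is that $S=f(T)$ with $T$ as in part (2), which includes $T=\N$, or that $S=f(\Z)$ with $d$ even. After a translation, $S$ consists of positive integers. Since $(d-1)/d>3/5$, we have $f(k+1)-f(k)>f(k)^{3/5}$ for large $k$. The same holds for the polynomial $f(-x)$ if $d$ is even. Thus $S$ satisfies hypothesis (1) of Theorem \ref{sparse} with $\beta=3/5$. It satisfies hypothesis (2) if we take $C_0=C(3/5)+1$.

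The {\bf second case} is that $S=f(\Z)$ with $d$ odd. Suppose that $(a_n)$ is a simultaneous ordering. List $S$ in increasing order as $(s_k)_{k\in\Z}$ with $s_0=a_0$, and put $g_k=s_{k+1}-s_k$. For large $k$, both $g_k$ and $g_{-k}$ are given by polynomials in $k$ of degree $d-1$, with the same positive leading coefficient. So $g_k$ eventually increases strictly to infinity, and there is an $e\in\N$ with $g_{k+e}>g_{-k}$ for all large $k$. Consequently there is a $k_0\ge0$ such that
\begin{equation}\label{gaps}
g_k>g_{k'}\qquad\text{whenever $k>k'$ and $k+k'\ge k_0$.}
\end{equation}

By Lemma \ref{consec}, $\{a_0,\ldots,a_n\}=\{s_{-u},\ldots,s_v\}$ with $u,v\ge0$ and $u+v=n$. We claim that $v-u<k_0+2$. Applying Proposition \ref{vdm} to $s_{-u-1},\ldots,s_{v-1}$ and cancelling common factors gives
\begin{equation}\label{shift}
\prod_{k=-u}^{v-1}(s_v-s_k)\le\prod_{k=-u}^{v-1}(s_k-s_{-u-1}).
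\end{equation}
Among the $n+1$ gaps $g_{-u-1},\ldots,g_{v-1}$, let $Y_i$ be the sum of the last $i$ and $Z_i$ the sum of the first $i$. Then (\ref{shift}) reads $Y_1\cdots Y_n\le Z_1\cdots Z_n$. If $v-u\ge k_0+2$, then (\ref{gaps}) gives $g_{v-t}>g_{-u-2+t}$ for $1\le t\le(n+1)/2$, and so $Y_i>Z_i$ for $1\le i\le(n+1)/2$. Since $Y_i-Z_i=Y_{n+1-i}-Z_{n+1-i}$, we get $Y_i>Z_i$ for all $1\le i\le n$. This contradiction proves the claim.

The same argument for $-S$, the set of values of $-f(-x)$, bounds $u-v$ from above. Hence $u$ and $v$ are both $n/2+O(1)$. It follows that $|a_n|$ and $A_n$ have order of magnitude $n^d$, while $\gamma_n$, with $r=1$, has order of magnitude $n^{d-1}$. As $(d-1)/d\ge\frac23$, this contradicts Theorem \ref{mean} with $\eps<\frac16$.
\end{proof}

\section{Proofs of results about $\nu_p(a_i-a_j)$}\label{nusec}
It remains to establish Propositions \ref{window}, \ref{entropy}, and \ref{steep}. We omit the subscript $p$ when only one prime is involved, and we write $x_{ij}=\nu_p(a_i-a_j)$ for $i\ne j$ and $F(m)=\sum_{j<m}w(j)$. Since $w$ is nondecreasing, $F$ is convex. The following lemma collects the elementary properties of $p$-orderings that we need.

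\begin{lem}\label{rows}
\begin{enumerate}
\item If $s\le j$, then $\sum_{i<s}x_{ij}\ge w(s)$. Equivalently,
$$\sum_{s\le i<j}x_{ij}\le w(j)-w(s).$$
\item If $i\le t$, then $\sum_{j\le t,\,j\ne i}x_{ij}\le w(t)$. Equivalently,
$$\sum_{i<j\le t}x_{ij}\le w(t)-w(i).$$
\item If $s\le j$ and $j\ge1$, then $\sum_{i<s}x_{ij}\le w(s)+L(j)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is (\ref{def}) with $x=a_j$. For (2), let $I=\{0,\ldots,t\}\setminus\{i\}$. The first sum equals $F(t+1)-E(I)$, and $E(I)\ge F(t)$ by Proposition \ref{vdm}.

Part (3) is trivial if $s=0$. Otherwise choose $h<s$ with $x_{hj}$ maximal. For every other $i<s$, we have $x_{ih}\ge\min(x_{ij},x_{hj})=x_{ij}$. Thus, by (2) and (\ref{Lbd}),
$$\sum_{i<s}x_{ij}\le x_{hj}+\sum_{i<s,\,i\ne h}x_{ih}\le L(j)+w(s-1)\le L(j)+w(s).$$
\end{proof}

To prove the window estimate, we cut each window at the point where $w$ has completed half of its rise. The position of the cut depends on the prime.

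\begin{proof}[Proof of Proposition \ref{window}]
Let $W=W_s$, with last index $t=s+2J-1\le n$. Put
$$B=\{j\in W:\ w(j)-w(s)\le w(t)-w(j)\}\qquad\text{and}\qquad B'=W\setminus B.$$
Parts (1) and (2) of Lemma \ref{rows} give, respectively,
$$E(B)\le\sum_{j\in B}\bigl(w(j)-w(s)\bigr)\qquad\text{and}\qquad E(B')\le\sum_{j\in B'}\bigl(w(t)-w(j)\bigr).$$
By the definition of $B$, each summand is the smaller of $w(j)-w(s)$ and $w(t)-w(j)$. Therefore
\begin{equation}\label{inside}
E(B)+E(B')\le\sum_{j\in W}\min\bigl(R(j-2J,2J),\,R(j,2J)\bigr).
\end{equation}

For the pairs with one index in each part, let $P=\{0,\ldots,s-1\}$. Counting pairs, and then using Proposition \ref{vdm} and the convexity of $F$, we find
\begin{align}
&E(W)-E(B)-E(B')\notag\\
&\qquad=E(P\cup W)+E(P)-E(P\cup B)-E(P\cup B')\notag\\
&\qquad\le F(s+2J)+F(s)-F(s+|B|)-F(s+|B'|)\notag\\
&\qquad\le F(s+2J)+F(s)-2F(s+J)=\sum_{j=s}^{s+J-1}R(j,J).\label{across}
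\end{align}
Now sum over $s$. A given $j$ occurs in the last sum for at most $J$ values of $s$, so by (\ref{tel}) the bounds (\ref{across}) total at most $J^2w(n)$. A given $j$ lies in at most $2J$ windows, so the bounds (\ref{inside}) total at most $4J^2G(2J)$.
\end{proof}

The next proof uses the standard device of telescoping an entropy over scales; compare \cite{T}.

\begin{proof}[Proof of Proposition \ref{entropy}]
Let $\phi(y)=y\lg y$, with $\phi(0)=0$. For $y,z\ge0$,
\begin{equation}\label{ent}
\phi(y+z)-\phi(y)-\phi(z)\ge2\min(y,z).
\end{equation}
Indeed, both sides are homogeneous of degree 1. When $y+z=1$, the left side is concave in $y$ and takes the values $0,1,0$ at $y=0,\frac12,1$.

Put $\Phi(J)=\frac1J\sum_{j\in\Z}\phi(R(j,J))$. Apply (\ref{ent}) with $y=R(j-J,J)$ and $z=R(j,J)$, so that $y+z=R(j-J,2J)$. Summing over $j$ and dividing by $2J$ gives $\Phi(2J)-\Phi(J)\ge G(J)$. Hence
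$$\sum_{i=0}^{k-1}G(2^i)\le\Phi(2^k)-\Phi(1).$$
Here $\Phi(1)\ge0$, because the $R(j,1)$ are nonnegative integers, while $\Phi(2^k)\le w(n)\lg M$ by (\ref{tel}).
\end{proof}

For the last proposition, we show that a single steep rise forces $w_p(2n)$ to be large, and then we test this against the first $K$ terms.

\begin{proof}[Proof of Proposition \ref{steep}]
For each prime $p$, let
$$\Theta_p=\frac1K\sum_{i<K}\sum_{j=K}^{2n}\nu_p(a_i-a_j),$$
so that $\Theta=\sum_p\Theta_p\lg p$. Parts (2) and (3) of Lemma \ref{rows} give, respectively,
\begin{equation}\label{theta}
\Theta_p\le w_p(2n)\qquad\text{and}\qquad\Theta_p\le\frac{2n}K\bigl(w_p(K)+D\bigr).
\end{equation}

Suppose that $p$ is steep. Since $R(j,H)\le R(0,H)$ for $j<0$, and $R(j,H)\le R(n-H,H)$ for $j>n-H$, there is an $s$ with $0\le s\le n-H$ and $w(s+H)-w(s)>2D$. For $n<j\le2n$, parts (1) and (3) of Lemma \ref{rows} yield
$$\sum_{s\le i<s+H}x_{ij}\ge w(s+H)-\bigl(w(s)+D\bigr)>D.$$
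Summing over these $j$, and applying part (2) to each of the $H$ values of $i$, we obtain $nD\le Hw(2n)$. As $K=4H$, this says that $2nD/K\le\frac12w(2n)$. The second inequality of (\ref{theta}) now implies, for steep $p$,
$$w_p(n)\le w_p(2n)\le\frac{4n}Kw_p(K)+2\bigl(w_p(2n)-\Theta_p\bigr).$$
By the first inequality of (\ref{theta}), the right side is nonnegative for every prime. So we may multiply by $\lg p$, sum the left side over the steep primes, and sum the right side over all primes. The result follows from (\ref{mass}), applied at $K$ and at $2n$.
\end{proof}

\section{Relationship with the larger sieve}\label{sievesec}
Gallagher's larger sieve (\cite{G}) compares the size of a product of differences with lower bounds for its $p$-exponents. Proposition \ref{vdm} says that the initial segments of a simultaneous ordering make all of these exponents as small as $S$ allows. This minimality is also the basis of the results for number fields in \cite{VP}, \cite{BFS}, and \cite{FS}. We have used it to obtain \emph{upper} bounds for the exponents in short windows far out in the sequence. These require no knowledge of the residue classes which $S$ occupies.

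The squares show why the constant in Proposition \ref{window} is the right one. Let $a_j=j^2$, and take a prime $p>8J$ with $p^2>2n$. Then $w_p(j)=\lfloor2j/p\rfloor$ for $0\le j\le n$, and $G_p(2J)=0$. Two indices $i<j$ in one window satisfy $p\mid a_j-a_i$ exactly when $p\mid i+j$. Thus each rise of $w_p$ is accompanied by a family of pairs placed symmetrically about a multiple of $p/2$. In such a family, $j-i$ runs through $1,3,5,\ldots$ or through $2,4,6,\ldots$. Away from the ends of the range, a pair lies in $2J-(j-i)$ windows, so the family contributes $J^2$ or $J^2-J$ to the sum. Proposition \ref{window} says that, apart from the error term, no $p$-ordering can do better than this reflection.

Bhargava's question for arbitrary sets is not settled here. Theorem \ref{mean} does not exclude sparse sets whose elements come in tight clusters, nor does it identify the sets whose gaps have order $x^{1/2}$. The constant $C(\beta)$ which the proof provides is also large, whereas the geometric progressions show only that it cannot be less than 1. It would be interesting to know whether every set of subexponential growth with a simultaneous ordering is the image of $\N$ or $\Z$ under a polynomial of degree at most 2.

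\end{document}
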